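# A short proof of the Caputo–Daskalopoulos–Sesum theorems on the $Q_k$ flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caputo, Daskalopoulos and Sesum proved that a convex $C^{1,1}$ hypersurface has a unique $C^{1,1}$ evolution by the $Q_k$ flow. They also proved that, for a short time, a nondegenerate flat side stays regular and its boundary moves by the $Q_{k-1}$ flow. We derive both theorems from one maximum principle estimate for the support function. The proof needs no weighted function spaces, degenerate Schauder theory or inverse function theorem. It gives the second theorem for the whole lifetime of the flat side.

## 1. Results

Let $n\ge2$ and $1\le k\le n$. Write $\sigma_j$ for the elementary symmetric functions and $Q_j=\sigma_j/\sigma_{j-1}$. The $Q_k$ flow moves a convex hypersurface in $\mathbb R^{n+1}$ inward, with speed $Q_k$ of its principal curvatures.

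A *body* is a compact convex set with nonempty interior. It is *regular* if its boundary is smooth and strictly convex. As in [CDS], strictly convex means that all principal curvatures are positive. We write $N_t$, $0\le t<T(N)$, for the smooth flow of a regular body $N$.

A family of bodies $(\Omega_t)_{0<t<T}$ is a *viscosity solution* with initial datum $K$ if $\Omega_t\to K$ in Hausdorff distance as $t\to0$, and the following hold for all $t_0\in(0,T)$ and all regular $N$:

- If $N\subset\Omega_{t_0}$, then $N_t\subset\Omega_{t_0+t}$ as long as both are defined.
- If $\Omega_{t_0}\subset N$, then $N_t$ is defined and contains $\Omega_{t_0+t}$ for $0\le t<T-t_0$.

**Theorem A.** *Let $K\subset\mathbb R^{n+1}$ be a body with $C^{1,1}$ boundary. There is a viscosity solution $(K_t)_{0<t<T}$ with initial datum $K$ such that $T<\infty$ and $\operatorname{vol}K_t\to0$ as $t\to T$. Every viscosity solution with this initial datum is a restriction of it. For each $\tau<T$, the boundaries $\partial K_t$, $t\le\tau$, are uniformly $C^{1,1}$.*

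Let $K\subset\{x_{n+1}\ge0\}$ be a body and let $F=K\cap\{x_{n+1}=0\}$. Write the lower part of $\partial K$ as the graph of $u$, and call $g=\sqrt u$ the *pressure*. We say that $F$ is a *nondegenerate flat side* if it is a body in $\mathbb R^n$ with smooth boundary $\Gamma$, and:

1. $\partial K$ is $C^{1,1}$, and $\partial K\setminus F$ is smooth and strictly convex;
2. $g$ is smooth up to $\Gamma$ from outside, and
$$Dg\neq0,\qquad D^2g|_{T\Gamma}>0\qquad\text{on }\Gamma.\tag{$\star$}$$

The form $D^2g|_{T\Gamma}$ is $|Dg|$ times the second fundamental form of $\Gamma$. So $(\star)$ says that $Dg\ne0$ on $\Gamma$ and that $F$ is regular.

**Theorem B.** *Let $2\le k\le n$, and let $K$ have a nondegenerate flat side $F$. Let $(F_t)_{0\le t<T^*}$ be the maximal $Q_{k-1}$ flow of $F$ in $\mathbb R^n$. Then $T^*\le T$, and $F_t$ is a nondegenerate flat side of $K_t$ for every $t<T^*$. The pressure is smooth up to the interface $\partial F_t$, jointly in $(x,t)$, and $(\star)$ holds uniformly on compact subintervals of $[0,T^*)$.*

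### Earlier work

Theorem A is [CDS, Theorem 1.2]. Theorem B on a short time interval is [CDS, Theorem 1.5], and its case $n=2$ is due to Caputo and Daskalopoulos [CD]. Andrews, McCoy and Zheng [AMZ] later proved existence and uniqueness of generalized solutions from arbitrary convex bodies for a wide class of speeds. They also determined when flat sides persist.

The only earlier proof of regularity at the interface that I know is that of [CD, CDS]. It fixes the free boundary by a global change of coordinates, develops Schauder theory in weighted Hölder spaces for a singular metric, and applies the inverse function theorem. In [CDS] it also requires asymptotics of eigenvalues and eigenvectors at the interface, and a linearization computed with computer algebra.

### What is new

We replace that machinery by two observations about the support function $h$.

- The flat disc $F_t$ itself solves the equation for $h$ away from two points, and the equation is *strictly parabolic* at this solution.
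- The inequalities "speed $\le Ch$" and "radii of curvature $\le C/h$" persist under the flow, however close the origin is to the boundary. With the origin in the flat side, they give uniform parabolicity at every scale.

The motion of the interface and condition $(\star)$ are then read off from the first two Taylor coefficients of one equation. The extension of Theorem B to all $t<T^*$ appears to be new.

Several ingredients are known. The dilation argument in §4 is standard; compare [A2, CDS, AMZ]. The comparison of mean curvature with $h+2tQ_k$ comes from [CDS]. The Harnack inequality reproved in §3 is due to Andrews [A1]; see [BL] for its relation to concavity. Huang, Wang and Zhou [HWZ] used the Legendre transform in polar coordinates for Gauss curvature flows with flat sides. Propagation of boundary smoothness from the initial data, as in Step 4 of §6, is known for related linear equations [CD, HX].

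## 2. Preliminaries

Besides elementary convex geometry and the maximum principle, we use four classical results. The last two already underlie the second.

**(T1)** The symmetric $n\times n$ matrices with $\sigma_1,\dots,\sigma_j>0$ form an open convex cone $\mathcal G_j$. On it, $Q_j$ is concave and has positive definite derivative [Li, Chapter XV].

**(T2)** The smooth flow of a regular body exists, stays regular, and shrinks to a point in finite time ([A3, Theorem 1.1]; [GH] for plane curves).

**(T3)** *The interior Evans–Krylov estimate* [Kr, W]. Let
$$G(p,B)=\inf_a\{\operatorname{tr}(A_a(p)B)+c_a\},$$
where the $A_a$ are uniformly elliptic, bounded and Lipschitz, and the constants $c_a$ are bounded. Let $U$ be a classical solution of $U_t=G(p,D^2U)+f$ on $\Omega\times(-1,\tau]$, with $f$ bounded and Lipschitz. For $\Omega'\Subset\Omega$, the $C^{2+\alpha,1+\alpha/2}$ norm of $U$ on $\Omega'\times[0,\tau]$ is bounded. The bound and $\alpha>0$ depend only on these data and $\sup|U|$.

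**(T4)** *The local Schauder estimate up to the initial time* [LSU, Chapter IV, §10]. Consider a smooth solution of a linear uniformly parabolic equation on $\Omega\times[0,\tau]$. Its $C^{2+\alpha,1+\alpha/2}$ norm on $\Omega'\times[0,\tau]$ is controlled by its supremum, its initial $C^{2+\alpha}$ norm, and the $C^{\alpha,\alpha/2}$ norms of the coefficients and source.

### The equation for the support function

For a function $f$ on a unit sphere, put $r[f]=\nabla^2f+fI$. If $h$ is the support function of a regular body, the eigenvalues of $r[h]$ are its radii of curvature. Set
$$m=n-k+1,\qquad\mathcal G=\mathcal G_m,\qquad\Phi=-1/Q_m\ \text{ on }\mathcal G.$$
For $A>0$ we have $\sigma_j(A^{-1})=\sigma_{n-j}(A)/\det A$, and hence $\Phi(A)=-Q_k(A^{-1})$. The flow is therefore
$$h_t=\Phi(r[h])\qquad\text{on }S^n.\tag{1}$$

By (T1), $\Phi$ is concave and its derivative $\dot\Phi$ is positive definite. It is homogeneous of degree $-1$. Since $\mathcal G$ is convex, the difference of two solutions of (1) solves a linear parabolic equation. Thus, for regular bodies, $N\subset N'$ implies $N_t\subset N'_t$ and $T(N)\le T(N')$. Also $(\lambda N)_t=\lambda N_{t/\lambda^2}$.

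We need two algebraic facts. First, the derivative of $\sigma_j$ in the direction $I$ is $(n-j+1)\sigma_{j-1}$. With $\sigma_{-1}=0$, this gives
$$\operatorname{tr}\dot\Phi=k\Phi^2-(k+1)\frac{\sigma_{m-2}}{\sigma_m}\le k\Phi^2.\tag{2}$$
Second, for each $C>0$,
$$\{A>0:\ \operatorname{tr}A\le C,\ |\Phi(A)|\le C\}\quad\text{has compact closure in }\mathcal G.\tag{3}$$
Indeed, Newton's inequalities give $Q_1\ge\dots\ge Q_m\ge1/C$ on this set, so $\sigma_j\ge C^{-j}$ for $j\le m$.

### Approximation

Let $K$ lie in the ball of radius $\ell$ about the origin, and let $h_K$ be its support function. For $\varepsilon=4^{-1},4^{-2},\dots$, let $\eta_\varepsilon$ be a standard mollifier on $SO(n+1)$ supported in $\{\|O-I\|\le\varepsilon\}$. Define
$$h_0^\varepsilon(z)=\int h_K(Oz)\,\eta_\varepsilon(O)\,dO+2\ell\varepsilon.\tag{4}$$
The integral is a smooth support function, so $h_0^\varepsilon$ is the support function of a regular body $K^\varepsilon$. Since $h_K$ is $\ell$-Lipschitz,
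$$h_K+\ell\varepsilon\le h_0^\varepsilon\le h_K+3\ell\varepsilon.\tag{5}$$
Hence the $K^\varepsilon$ decrease to $K$ and contain it in their interiors. We write $h^\varepsilon(\cdot,t)$ for the support function of $K^\varepsilon_t$.

## 3. The estimate

For a regular solution of (1), write
$$r=r[h],\qquad Q=-h_t,\qquad P=\operatorname{tr}r,\qquad H=\operatorname{tr}r^{-1}.$$
Here $Q$ is the speed and $H$ is the mean curvature.

**Proposition 1.** *Let $h$ be a regular solution on $S^n\times[0,t_1]$ with $0\le h\le L$. Let $\tau<t_1$ and $\mu=(1-\sqrt{\tau/t_1})^{-1}$. The following hold on $S^n\times[0,\tau]$.*

*(a) If $H\le\Lambda h$ initially, then $H\le\mu\Lambda h$.*

*(b) If $Q\le\Lambda h$ and $P\le\Lambda/h$ initially, then*
$$Q\le\mu\Lambda h,\qquad P\le\Lambda e^{\beta t}/h,\qquad\text{where }\beta=2k(L\mu\Lambda)^2.$$

*Proof.* Let $\mathcal Lf=\dot\Phi(r)\cdot r[f]$, where $A\cdot B=\operatorname{tr}(AB)$. In this proof, subsolutions and supersolutions refer to the linearized equation $f_t=\mathcal Lf$. Differentiating (1) in $t$ shows that $Q$ solves it.

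*A solution comparable to $h$.* The functions $\lambda h(z,t/\lambda^2)$ solve (1). Their first and second derivatives in $\lambda$ at $\lambda=1$ are
$$E=h+2tQ\qquad\text{and}\qquad-2t(Q+2tQ_t).$$
So $E$ solves the linearized equation. Since $\Phi$ is concave, the second function is a subsolution. It vanishes initially, so it is nonpositive. Thus $\sqrt t\,Q$ is nondecreasing, and
$$h(z,t)\ge\int_t^{t_1}Q(z,t')\,dt'\ge2\sqrt t\,(\sqrt{t_1}-\sqrt t)\,Q(z,t).$$
This gives $E\le\mu h$ on $[0,\tau]$. Comparing with $\Lambda E$, we obtain for every subsolution $f$:
$$f\le\Lambda h\ \text{ at }t=0\quad\Longrightarrow\quad f\le\mu\Lambda h\ \text{ on }[0,\tau].\tag{6}$$

*$P$ and $H$ are subsolutions.* The tensor $\nabla r$ is totally symmetric. Commuting derivatives on the sphere gives
$$\nabla_i\nabla_jr_{ab}=\nabla_a\nabla_br_{ij}+\delta_{ij}r_{ab}-\delta_{ab}r_{ij}+\delta_{ib}r_{ja}-\delta_{aj}r_{ib}.$$
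Since $\dot\Phi$ commutes with $r$ and $\dot\Phi\cdot r=-\Phi$, equation (1) yields
$$\partial_tr_{ij}=\dot\Phi^{ab}\nabla_a\nabla_br_{ij}-(\operatorname{tr}\dot\Phi)\,r_{ij}+\ddot\Phi(B_i,B_j),\qquad B_i=\nabla_ir.$$
In a frame diagonalizing $r$, using the symmetry of $\nabla r$ again, we get
$$(\partial_t-\mathcal L)P=\sum_i\ddot\Phi(B_i,B_i)-2(\operatorname{tr}\dot\Phi)P\le0,$$
$$(\partial_t-\mathcal L)H=-\sum_ir_{ii}^{-2}\Big[\ddot\Phi(B_i,B_i)+2\dot\Phi\cdot(B_ir^{-1}B_i)\Big].$$
The bracket is the second derivative of $A\mapsto\Phi(A^{-1})=-Q_k(A)$ at $r^{-1}$, in the direction $r^{-1}B_ir^{-1}$. It is nonnegative by (T1). So (6) applies to $H$ and to $Q$, proving (a) and the first bound in (b).

*A supersolution.* We have $h>0$ for $t<t_1$, and $h^2+|\nabla h|^2\le L^2$ because $hz+\nabla h$ is a point of the body. Hence
$$r[1/h]=-\frac{r}{h^2}+\frac{2(\nabla h\otimes\nabla h+h^2I)}{h^3}\le\frac{2L^2}{h^3}I.$$
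By (2) and the bound on $Q$,
$$\mathcal L(1/h)\le2kL^2Q^2/h^3\le\beta/h.$$
Also $\partial_t(1/h)\ge0$. Thus $\Lambda e^{\beta t}/h$ is a supersolution, and it stays above $P$. ∎

## 4. Proof of Theorem A

Fix the bodies $K^\varepsilon$, using any centre in (4). After this we are free to move the origin.

**Existence.** Let $T_\varepsilon=T(K^\varepsilon)$, which decreases as $\varepsilon\to0$. Define
$$T=\lim T_\varepsilon,\qquad K_t=\bigcap_\varepsilon K_t^\varepsilon\quad(0\le t<T).$$
Place the origin in $\operatorname{int}K$, and choose $\lambda_\varepsilon<1$ with $\lambda_\varepsilon\to1$ and $\lambda_\varepsilon K^\varepsilon\subset\operatorname{int}K$. Comparison gives $\lambda_\varepsilon^2T_\varepsilon\le T\le T_\varepsilon$ and
$$(\lambda_\varepsilon K^\varepsilon)_t\subset K_t\subset K_t^\varepsilon\qquad(t<\lambda_\varepsilon^2T_\varepsilon).\tag{7}$$
So $0<T<\infty$, each $K_t$ is a body, and $K_t\to K$ as $t\to0$.

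Let $N$ be regular and $0\le t_0<T$. If $N\subset K_{t_0}$, then $N_t\subset K^\varepsilon_{t_0+t}$ for every $\varepsilon$. Hence $N_t\subset K_{t_0+t}$ and $T(N)\le T-t_0$.

If $K_{t_0}\subset N$, dilate $N$ by a factor $\lambda>1$ about an interior point. The dilated body contains $K^\varepsilon_{t_0}$ for small $\varepsilon$. Apply comparison and let $\lambda\downarrow1$ to get $T(N)\ge T-t_0$ and $K_{t_0+t}\subset N_t$. Thus $(K_t)$ is a viscosity solution.

Taking $N$ to be a ball inside $K_{t_0}$ shows that the inradius of $K_{t_0}$ is at most $C\sqrt{T-t_0}$. Since $K_{t_0}\subset K$, the volume tends to zero as $t_0\to T$.

**Uniqueness.** Let $(\Omega_t)_{0<t<T'}$ be a viscosity solution with initial datum $K$. For fixed $\varepsilon$ and small $t_0$ we have $\lambda_\varepsilon K^\varepsilon\subset\Omega_{t_0}\subset K^\varepsilon$. Apply the definition and let $t_0\to0$. This gives $T'\le T_\varepsilon$, and (7) with $\Omega_t$ in place of $K_t$.

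Consequently $T'\le T$, and for fixed $t<T'$ and small $\varepsilon$,
$$\lambda_\varepsilon K_{t/\lambda_\varepsilon^2}\subset\Omega_t\subset K_t.$$
If $x\in\operatorname{int}K_t$, comparison with a small ball about $x$ shows that $x/\lambda_\varepsilon\in K_{t/\lambda_\varepsilon^2}$ for small $\varepsilon$. So $x\in\Omega_t$, and $\Omega_t=K_t$.

**Regularity.** A body has $C^{1,1}$ boundary exactly when it is the Minkowski sum of a compact convex set and a ball of some radius $a>0$. Equivalently, its support function minus $a$ is a support function. The unit normal is then Lipschitz with constant $1/a$.

Choose such an $a$ for $K$. By (4), $r[h_0^\varepsilon]\ge aI$, so $H\le n/a$ on $\partial K^\varepsilon$. Fix $\tau<t_1<T$ and place the origin in $\operatorname{int}K_{t_1}$. Then $h^\varepsilon$ lies between two positive constants on $[0,t_1]$, uniformly in $\varepsilon$.

Proposition 1(a) gives $H\le C$ on $[0,\tau]$, with $C$ independent of $\varepsilon$. Hence
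$$r[h^\varepsilon]\ge C^{-1}I\qquad\text{on }S^n\times[0,\tau].\tag{8}$$
So $h^\varepsilon(\cdot,t)-C^{-1}$ is a support function, and so is its limit $h_{K_t}-C^{-1}$. ∎

## 5. The Legendre transform

Consider a body with support function $h$ whose lower boundary is the graph of $u$. For $p\in\mathbb R^n$, put $W=\sqrt{1+|p|^2}$ and $\gamma(p)=(I+p\otimes p)^{1/2}$. The Legendre transform of $u$ is
$$U(p)=\sup_x\,(p\cdot x-u(x))=W\,h\big((p,-1)/W\big).$$
Where $h$ is smooth, $r[h]=W\gamma\,D^2U\,\gamma$ in a suitable orthonormal frame. So (1) becomes
$$U_t=\Phi(\gamma\,D^2U\,\gamma).\tag{9}$$

Write
$$p=s\theta,\qquad\theta\in S^{n-1},\qquad s=e^y,\qquad V=U/s.$$
For functions of $\theta$, let $\nabla$ denote the derivative on $S^{n-1}$. In the polar frame, $\gamma=\operatorname{diag}(\sqrt{1+s^2},1,\dots,1)$ and
$$sD^2U=R[V]:=\begin{pmatrix}V_{yy}+V_y&(\nabla V_y)^{T}\\ \nabla V_y&\nabla^2V+(V+V_y)I\end{pmatrix}.$$
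Thus (9) is the following equation on the cylinder $\mathbb R\times S^{n-1}$:
$$V_t=\Phi(M),\qquad M=\gamma R[V]\gamma=\frac sW\,r[h].\tag{10}$$

Suppose the body $K$ lies in $\{x_{n+1}\ge0\}$ and meets $\{x_{n+1}=0\}$ in $F\ne\emptyset$. Then
$$V(s,\theta)=\max_{(x,x_{n+1})\in K}\Big(x\cdot\theta-\frac{x_{n+1}}s\Big)\longrightarrow h_F(\theta)\qquad\text{as }s\downarrow0.\tag{11}$$
If $V$ is smooth in $(s,\theta)$ up to $s=0$, then, because $\partial_y=s\partial_s$,
$$M|_{s=0}=0\oplus r[h_F].\tag{12}$$

**Lemma 2.** *Suppose $F$ is regular, and let $\Gamma=\partial F$. The following are equivalent.*

*(i) The pressure $g$ is smooth up to $\Gamma$ from outside, and $Dg\ne0$ on $\Gamma$.*

*(ii) $V$ is smooth on $[0,s_0]\times S^{n-1}$ for some $s_0>0$, and $V_s(0,\cdot)>0$.*

*Proof.* At corresponding points $p=Du(x)$ and $x=DU(p)$ we have
$$u=p\cdot DU-U=s^2V_s.$$

Assume (i). Since $Du=2g\,Dg$, the correspondence is
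$$x\longmapsto(s,\theta)=\big(2g|Dg|,\ Dg/|Dg|\big).$$
This map is smooth up to $\Gamma$. On $\Gamma$, its second component is the Gauss map, which is a diffeomorphism. Its first component vanishes there and has normal derivative $2|Dg|^2>0$. So it is a diffeomorphism from an outer collar of $\Gamma$ onto some $[0,s_0]\times S^{n-1}$. Now (ii) follows from
$$V=x\cdot\theta-\frac g{2|Dg|},\qquad V_s=\frac u{s^2}=\frac1{4|Dg|^2}.$$

Assume (ii). Then
$$x=DU=(V+sV_s)\theta+\nabla V,\qquad g=s\sqrt{V_s}\tag{13}$$
are smooth up to $s=0$. At $s=0$, the map $\theta\mapsto x$ is the inverse Gauss map of $\Gamma$ by (11), and $\theta\cdot\partial_sx=2V_s>0$. So $(s,\theta)$ are smooth coordinates on an outer collar of $\Gamma$. Since $\partial_sg=\sqrt{V_s}>0$ at $s=0$, (i) follows. ∎

We will use (T3) and (T4) in the following form.

**Lemma 3.** *Let $\Omega'\Subset\Omega\Subset\mathbb R^n$ and $0<\delta\le1$. Let $U$ be a smooth solution of*
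$$U_t=\Phi\big(\gamma(\delta p)\,D^2U\,\gamma(\delta p)\big)\qquad\text{on }\Omega\times[0,\tau],$$
*with the argument of $\Phi$ in a compact set $\mathcal K\subset\mathcal G$. Then each derivative of $U$ on $\Omega'\times[0,\tau]$ is bounded in terms of its order, $\Omega,\Omega',\tau,\mathcal K$, and finitely many derivatives of $U(\cdot,0)$. The bounds do not depend on $\delta$.*

*Proof.* On $\mathcal K$, the concave function $\Phi$ is the infimum of its tangent planes at points of $\mathcal K$. So $U$ solves an equation $U_t=G(p,D^2U)$ of the type in (T3), and $U_t$ is bounded.

Extend $U$ to $-1<t<0$ by $U(p,0)+tU_t(p,0)$. The extension is a classical solution of $U_t=G(p,D^2U)+f$. Here $f=0$ for $t\ge0$, and the Lipschitz norm of $f$ is controlled by $\|U(\cdot,0)\|_{C^5}$. So (T3) gives a $C^{2+\alpha,1+\alpha/2}$ bound down to $t=0$.

Now differentiate the original equation in $p$ and apply (T4) repeatedly. Time derivatives are then bounded by the equation. ∎

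## 6. Proof of Theorem B

Place the origin at the point to which $F_t$ shrinks, and use this centre in (4). The origin lies in the relative interior of every $F_t$. Fix $\tau<t_1<T^*$, and put
$$z_*=-e_{n+1},\qquad d(z)=|z-z_*|\quad(z\in S^n).$$
Constants may depend on $K,\tau,t_1$, but not on $\varepsilon$. The sign $\asymp$ means that the ratio is bounded above and below by positive constants.

Since $k\ge2$, we have $m\le n-1$. So for every positive definite $(n-1)\times(n-1)$ matrix $B$,
$$0\oplus B\in\mathcal G,\qquad\Phi(0\oplus B)=-\frac{\sigma_{n-k}(B)}{\sigma_{n-k+1}(B)}=-Q_{k-1}(B^{-1}).\tag{14}$$

### Step 1. The disc is a barrier

Let $b(z,t)$ be the support function of $F_t\times\{0\}$, and write $z=(z',z_{n+1})$. Away from the poles $z'=0$,
$$b=|z'|\,h_{F_t}(z'/|z'|),\qquad r[b]=|z'|^{-1}\big(0\oplus r[h_{F_t}]\big).$$
By (14), $b$ solves (1) there. The function $b$ vanishes at the poles and satisfies $b\ge c(t)|z'|$ with $c(t)>0$. Since $h^\varepsilon$ is smooth, $h^\varepsilon-b$ cannot have a spatial minimum at a pole.

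Initially $h^\varepsilon-b\ge\ell\varepsilon$. Suppose its minimum reaches $\ell\varepsilon/2$ for a first time. At the minimum point we would have $r[h^\varepsilon]>r[b]$, and hence $\partial_t(h^\varepsilon-b)>0$, which is impossible.

So $F_t\subset K_t^\varepsilon$ while both exist. Since $K_t^\varepsilon$ shrinks to a point, $T_\varepsilon\ge T^*$. Thus $T\ge T^*$, $F_t\subset K_t$, and $h^\varepsilon\ge0$ on $[0,t_1]$.

### Step 2. Uniform parabolicity

By hypothesis, $h_K$ is smooth and positive on $S^n\setminus\{z_*\}$, with $r[h_K]>0$. By Lemma 2, the initial $V$ is smooth up to $s=0$. As $s\to0$, (11), (12) and (14) give $V\to h_F>0$ and $M\to0\oplus r[h_F]\in\mathcal G$. Since $s/W\asymp d$ on the lower hemisphere,
$$h_K\asymp d,\qquad\operatorname{tr}r[h_K]\le C/d,\qquad|\Phi(r[h_K])|\le Cd.$$

These bounds survive mollification. Since $n\ge2$, the function $1/d$ is integrable, so the Lipschitz function $h_K$ belongs to $W^{2,1}(S^n)$. Therefore $r[h_0^\varepsilon](z)-2\ell\varepsilon I$ is the $\eta_\varepsilon$-average of the rotated matrices $r[h_K](Oz)$.

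The distribution of $Oz$ is supported within distance $\varepsilon$ of $z$ and has density at most $C\varepsilon^{-n}$. So the average of $d$ is at most $d+\varepsilon$, and the average of $1/d$ is at most $C/(d+\varepsilon)$. Using (5), and Jensen's inequality for the convex decreasing function $|\Phi|$, we obtain
$$h^\varepsilon\asymp d+\varepsilon,\qquad P\le\frac C{d+\varepsilon},\qquad Q\le C(d+\varepsilon)\tag{15}$$
at $t=0$.

Proposition 1(b) now gives $Q\le Ch^\varepsilon$ and $P\le C/h^\varepsilon$ on $[0,\tau]$. The first inequality implies $e^{-Ct}h_0^\varepsilon\le h^\varepsilon\le h_0^\varepsilon$. So (15) holds throughout $[0,\tau]$. By (3) and homogeneity,
$$(d+\varepsilon)\,r[h^\varepsilon]\ \text{ stays in a fixed compact subset of }\mathcal G\ \text{ on }S^n\times[0,\tau].\tag{16}$$

### Step 3. Estimates on the cylinder

Near any $z\ne z_*$, rotate coordinates and write (1) in the form (9). By (16), Lemma 3 with $\delta=1$ applies uniformly in small $\varepsilon$. Hence $h^\varepsilon$ converges smoothly to $h=h_{K_t}$ on compact subsets of $(S^n\setminus\{z_*\})\times[0,\tau]$.

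By (8), $r[h]>0$ there. So the part of $\partial K_t$ above $\{x_{n+1}=0\}$ is smooth and strictly convex. The function $V$ associated with $K_t$ solves (10), and by (16), $M$ stays in a compact subset of $\mathcal G$.

Let $\mathcal B$ be the class of smooth functions and tensor fields on $\mathbb R\times S^{n-1}\times[0,\tau]$ whose derivatives in $(y,\theta,t)$, of every order including zero, are bounded on $\{y\le0\}$.

For $0<\delta\le1$, the function $\delta^{-1}U(\delta p,t)$ solves the equation of Lemma 3 on $\{1/4<|p|<4\}$. The argument of $\Phi$ is $M(\delta p,t)/|p|$, which lies in a fixed compact subset of $\mathcal G$. The initial values are $|p|\,V(\delta|p|,p/|p|,0)$, and these are bounded in every $C^j$, uniformly in $\delta$. So Lemma 3 gives bounds at $|p|=1$ that are independent of $\delta$. This says that $V\in\mathcal B$.

### Step 4. Smoothness up to $s=0$

We show by induction that $V_j=\partial_s^jV$ belongs to $\mathcal B$. Step 3 is the case $j=0$. Let $j\ge1$.

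Since $\partial_s\partial_y=(\partial_y+1)\partial_s$, we have $\partial_s^jR[V]=R_j[V_j]$, where $R_j$ is $R$ with $\partial_y$ replaced by $\partial_y+j$. Applying $\partial_s^j$ to (10) gives
$$\partial_tV_j=\mathcal L_jV_j+f_j,\qquad\mathcal L_j\varphi=\dot\Phi(M)\cdot\big(\gamma R_j[\varphi]\gamma\big).\tag{17}$$
Here $f_j$ is a polynomial in the derivatives of $\Phi$ at $M$, the $s$-derivatives of $\gamma$, and the $R_i[V_i]$ with $i<j$. By induction, $f_j\in\mathcal B$. The operator $\mathcal L_j$ is uniformly elliptic on the half-cylinder $\{y\le0\}$, with coefficients in $\mathcal B$.

The initial values of $V_j$ have bounded $(y,\theta)$-derivatives of all orders on $\{y\le0\}$, by Lemma 2. Choose $C_0$ to bound $|f_j|$ on this half-cylinder, and to bound $|V_j|$ at $t=0$ and at $y=0$. For $a>0$, put
$$\psi=e^{C_1t}(C_0+ae^{-2y}).$$
If $C_1$ is large, independently of $a$, then
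$$(\partial_t-\mathcal L_j)\psi\ge\psi\ge|f_j|.$$

Moreover, $V_j=e^{-y}\partial_yV_{j-1}=O(e^{-y})$, so $|V_j|\le\psi$ for all sufficiently negative $y$. The maximum principle on finite cylinders gives $|V_j|\le\psi$ on $\{y\le0\}$. Letting $a\to0$ shows that $V_j$ is bounded there. Applying (T4) to (17) and its derivatives, on cylinders of unit length, gives $V_j\in\mathcal B$.

All derivatives of $V$ in $(s,\theta,t)$ are therefore bounded for $0<s\le1$. So $V$ is smooth on $[0,1]\times S^{n-1}\times[0,\tau]$.

### Step 5. The first two Taylor coefficients

Put $v=V|_{s=0}$ and $w=V_s|_{s=0}$. By (11), $v(\cdot,t)$ is the support function of $K_t\cap\{x_{n+1}=0\}$, which is nonempty by Step 1. At $s=0$, equation (10) reads
$$v_t=\Phi(0\oplus r[v]),\qquad0\oplus r[v]\in\mathcal G.$$
By (14), $h_{F_t}$ solves the same parabolic equation on $S^{n-1}$, with the same initial value. So $v=h_{F_t}$ by the maximum principle. That is,
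$$K_t\cap\{x_{n+1}=0\}=F_t,$$
and the interface moves by the $Q_{k-1}$ flow.

Since $\partial_s\gamma=0$ at $s=0$, equation (17) with $j=1$ restricts there to
$$w_t=\dot\Phi(0\oplus r[v])\cdot\begin{pmatrix}2w&(\nabla w)^T\\ \nabla w&\nabla^2w+2wI\end{pmatrix}.$$
This is a homogeneous linear parabolic equation on $S^{n-1}$. By Lemma 2, $w>0$ initially, so $w>0$ on $[0,\tau]$.

Lemma 2 now shows that the pressure of $K_t$ is smooth up to $\partial F_t$ and satisfies $(\star)$. The formulas (13) are smooth in $(s,\theta,t)$, which gives joint smoothness and the uniformity of $(\star)$ on $[0,\tau]$. Together with Step 3 and Theorem A, this shows that $F_t$ is a nondegenerate flat side of $K_t$. Since $\tau<T^*$ was arbitrary, the proof is complete. ∎

## References

[A1] B. Andrews, *Harnack inequalities for evolving hypersurfaces*, Math. Z. 217 (1994), 179–197.

[A2] B. Andrews, *Motion of hypersurfaces by Gauss curvature*, Pacific J. Math. 195 (2000), 1–34.

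[A3] B. Andrews, *Pinching estimates and motion of hypersurfaces by curvature functions*, J. Reine Angew. Math. 608 (2007), 17–33; arXiv:math/0402311.

[AMZ] B. Andrews, J. McCoy and Y. Zheng, *Contracting convex hypersurfaces by curvature*, Calc. Var. Partial Differential Equations 47 (2013), 611–665; arXiv:1104.0756.

[BL] T. Bourni and M. Langford, *Differential Harnack inequalities via concavity of the arrival time*, arXiv:1912.06623.

[CD] M. C. Caputo and P. Daskalopoulos, *Highly degenerate harmonic mean curvature flow*, Calc. Var. Partial Differential Equations 35 (2009), 365–384; arXiv:0804.3936.

[CDS] M. C. Caputo, P. Daskalopoulos and N. Sesum, *On the evolution of convex hypersurfaces by the $Q_k$ flow*, arXiv:0904.0492.

[GH] M. Gage and R. S. Hamilton, *The heat equation shrinking convex plane curves*, J. Differential Geom. 23 (1986), 69–96.

[HWZ] G. Huang, X.-J. Wang and Y. Zhou, *Long time regularity of the $p$-Gauss curvature flow with flat side*, arXiv:2403.12292.

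[HX] Q. Han and J. Xie, *Global Schauder regularity and convergence for uniformly degenerate parabolic equations*, arXiv:2501.07143.

[Kr] N. V. Krylov, *Boundedly inhomogeneous elliptic and parabolic equations*, Izv. Akad. Nauk SSSR Ser. Mat. 46 (1982), 487–523.

[Li] G. M. Lieberman, *Second Order Parabolic Differential Equations*, World Scientific, 1996.

[LSU] O. A. Ladyženskaja, V. A. Solonnikov and N. N. Ural'ceva, *Linear and Quasi-linear Equations of Parabolic Type*, American Mathematical Society, 1968.

[W] L. Wang, *On the regularity theory of fully nonlinear parabolic equations: II*, Comm. Pure Appl. Math. 45 (1992), 141–178.
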